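# A short proof of local well-posedness for the compressible primitive equations, with gravity or with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one elementary proof of both local well-posedness theorems of Liu and Titi for the three-dimensional compressible primitive equations. A trigonometric Galerkin scheme remains solvable in the presence of vacuum and respects the compatibility condition, so the density needs no regularization. One energy identity gives the uniform bounds, and a second gives uniqueness and stability. The existence time is independent of the total mass.

## 1. The theorem

Let $\Omega=\mathbb T^2\times(0,1)$, with $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and coordinates $(x,z)$. The subscript $h$ denotes derivatives in $x$. The compressible primitive equations for the density $\rho$, the horizontal velocity $v$ and the vertical velocity $w$ are

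$$
\begin{gathered}
\rho_t+\operatorname{div}_h(\rho v)+\partial_z(\rho w)=0,\qquad \partial_z\rho^\gamma=g\rho,\\
(\rho v)_t+\operatorname{div}_h(\rho v\otimes v)+\partial_z(\rho wv)+\nabla_h\rho^\gamma+Av=0,\\
w=0,\quad \partial_zv=0\quad\text{at } z=0,1 .
\end{gathered}\tag{1}
$$

Here $A=-\mu\Delta-(\mu+\lambda)\nabla_h\operatorname{div}_h$, with the usual condition $\nu:=\min(\mu,2\mu+\lambda)>0$. Only the product $\rho w$ enters the equations, and we set $w=0$ where $\rho=0$.

We treat two cases together, describing the density by an unknown $r$:

- **(G) Gravity:** $\gamma=2$, $\inf\rho>0$, and $r=\rho-gz/2$.
- **(V) Vacuum:** $g=0$, $\gamma>1$, $\rho\ge0$, and $r=\sqrt\rho$.

In both cases $\sigma=\sqrt\rho$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\int$ for $\int_\Omega$. Put $\bar q=\int_0^1q\,dz$ and $Jq=\int_0^z(q-\bar q)\,dz'$, and define

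$$
B(q,v)=q\cdot\nabla_hv-(\operatorname{div}_hJq)\,\partial_zv,\qquad F(r,v)=B(\rho v,v)+\nabla_h\rho^\gamma. \tag{2}
$$

We shall see that $B(\rho v,v)$ is the convective term $\rho v\cdot\nabla_hv+\rho w\,\partial_zv$.

A *strong solution* on $[0,T]$ is a solution of (1) with

$$
\begin{gathered}
r\in L^\infty_tH^2,\qquad r_t\in L^\infty_tH^1,\qquad v\in L^\infty_tH^2\cap L^2_tH^3,\\
v_t\in L^2_tH^1,\qquad \sigma v_t\in L^\infty_tL^2 .
\end{gathered}
$$

Fix $K>0$ and, in case (G), $\underline\rho>0$. Data $r_0\in H^2(\mathbb T^2)$, $v_0\in H^2(\Omega)$ are *admissible* if $\partial_zv_0=0$ at $z=0,1$, the mass $M=\int\rho_0$ is positive, $\rho_0\ge\underline\rho$ in case (G), and the compatibility condition

$$
Av_0+F(r_0,v_0)=-\sigma_0h_0,\qquad \|r_0\|_{H^2}+\|v_0\|_{H^2}+\|h_0\|\le K \tag{3}
$$

holds for some $h_0\in L^2(\Omega)$.

**Theorem.** *There are $T,C>0$, depending only on $K,\mu,\lambda,\gamma,g$ and, in case (G), on $\underline\rho$, such that all admissible data have a unique strong solution on $[0,T]$. It satisfies $\rho\ge\underline\rho/2$ in case (G), and*

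$$
\begin{gathered}
\sup_{[0,T]}\big(\|r\|_{H^2}^2+\|r_t\|_{H^1}^2+\|v\|_{H^2}^2+\|\sigma v_t\|^2\big)+\int_0^T\big(\|v\|_{H^3}^2+\|\nabla v_t\|^2\big)\le C,\\
\int_0^T\|v_t\|^2\le C_M .
\end{gathered}\tag{4}
$$

*For two such solutions, $s=r_1-r_2$ and $u=v_1-v_2$ satisfy*

$$
\sup_{[0,T]}\big(\|s\|^2+\|\sigma_1u\|^2+\|\sigma_2u\|^2\big)+\int_0^T\|u\|_{H^1}^2\le C_M\big(\|s(0)\|^2+\|u(0)\|^2\big). \tag{5}
$$

*The constant $C_M$ depends in addition on a positive lower bound for the mass.*

In case (G) we have $M\ge\underline\rho$, and $\sigma$ is bounded above and below, so this is Theorem 1 of Liu and Titi [7]. In case (V) it is their Theorem 2. Their notation suppresses the dependence on $M$, which enters their proof through their Lemma 1. We obtain $T$ and $C$ independent of $M$. The appendix, which the proof does not use, shows that neither occurrence of $C_M$ can be made independent of $M$.

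### Previous proofs

The proof in [7] solves a linearized system by Galerkin approximation, difference quotients and parabolic regularization. It estimates horizontal, vertical and time derivatives separately and applies the Schauder–Tychonoff theorem. Vacuum then requires a second set of estimates, approximation by compatible data of positive density, and a restarting argument. Stability is proved separately in each case.

Hieber, Iida, Roy and Zöchling [4] gave another approach, using Lagrangian coordinates, the $H^\infty$-calculus and maximal regularity. It allows rougher data and other pressure laws, but it requires positive density and has a no-slip condition at the top. The recent papers [5, 6, 9] concern weak solutions, a non-isentropic system and a free boundary, respectively. I know of no proof of case (V) other than [7].

### What is new

The contribution is the proof, which rests on three simplifications.

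1. **Vacuum is not regularized.** A nonzero trigonometric polynomial cannot vanish on an open set. Hence the Galerkin mass matrix is invertible as soon as $M>0$.
2. **No compatible approximate data have to be constructed.** The Galerkin projection commutes with $A$, so (3) bounds the initial acceleration of every approximation.
3. **Two energy identities, with three terms each, suffice for the velocity in both cases.** Lemma 1 handles the vertical velocity, and the spatial regularity of $v$ comes from Parseval's identity.

The other ingredients are known. The semi-Galerkin method goes back to Kazhikhov; see [1]. Combining an estimate for $\sqrt\rho\,v_t$ with elliptic regularity is standard for flows with vacuum [3, 8]. The unknown $r$ and the functional used for stability come from [7]. Anisotropic estimates like those of Lemma 1 are familiar from [2, 7], and the integration by parts in (9) also appears in the weak formulation in [5].

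We use only the contraction principle, Arzelà–Ascoli, weak compactness, the Poincaré and Gronwall inequalities, and standard Sobolev facts. On $\Omega$ these are $H^1\subset L^4$, $H^2\Subset W^{1,4}\subset C(\overline\Omega)$, and $H^2\cdot H^k\subset H^k$ for $k=0,1,2$. On $\mathbb T^2$ they are the Agmon and Ladyzhenskaya inequalities

$$
\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{H^2},\qquad \|f\|_{L^4}^2\le C\|f\|_{L^2}\|f\|_{H^1}.
$$

## 2. Reduction and three lemmas

In both cases the hydrostatic equation says that $r$ is independent of $z$. Then so is $\rho_t$. The continuity equation and the boundary condition on $w$ are therefore equivalent to

$$
\rho_t+\operatorname{div}_h\overline{\rho v}=0 \tag{6}
$$

together with $\rho w=-\operatorname{div}_hJ(\rho v)$. In case (V) the last expression contains a factor $r$, so it vanishes in the vacuum. Thus (1) is equivalent to

$$
r_t+\bar v\cdot\nabla_hr+\kappa r\operatorname{div}_h\bar v+\tfrac g2\operatorname{div}_h\overline{zv}=0, \tag{7}
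$$

$$
\rho v_t+Av+F(r,v)=0,\qquad \partial_zv|_{z=0,1}=0, \tag{8}
$$

where $\kappa=1$ in case (G) and $\kappa=\frac12$ in case (V). Indeed, (6) is (7) in case (G). In case (V) it is (7) multiplied by $2r$, and (7) holds automatically a.e. on $\{r=0\}$, where the first derivatives of $r$ vanish a.e.

Equation (6) conserves mass. Also, $\|\operatorname{div}_hu\|\le\|\nabla_hu\|$ by Parseval's identity. Hence $(Au,u)\ge\nu\|\nabla u\|^2$ whenever $u\in H^2$ and $\partial_zu|_{z=0,1}=0$.

**Lemma 1 (convection).** *For $q,u\in H^1$ and $v\in H^2$,*

$$
(B(q,v),u)=(\bar q\cdot\nabla_hv,u)+\int\big[(Jq\cdot\nabla_hu)\cdot\partial_zv-(Jq\cdot\nabla_hv)\cdot\partial_zu\big]. \tag{9}
$$

*With $[v]=\|v\|_{H^2}^{1/2}\|v\|_{H^3}^{1/2}$,*

$$
|(B(q,v)-\bar q\cdot\nabla_hv,u)|\le C\|q\|\,[v]\,\|\nabla u\|,\qquad \|B(q,v)\|_{H^1}\le C\|q\|_{H^2}[v]. \tag{10}
$$

*Proof.* By density we may take all functions smooth. Write $q=\bar q+\partial_zJq$ in the first term of $B$. Integrate by parts to remove $\partial_z$ and $\operatorname{div}_h$ from $Jq$, which vanishes at $z=0,1$. The two terms containing $\nabla_h\partial_zv$ cancel, and (9) remains.

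Minkowski's inequality, and the Agmon and Ladyzhenskaya inequalities on each horizontal slice, give

$$
\|Jq\|_{L^\infty_zL^p_x}\le2\|q\|_{L^p},\qquad \|\nabla v\|_{L^2_zL^\infty_x}+\|\nabla^2v\|_{L^2_zL^4_x}\le C[v].
$$

The first bound in (10) now follows from (9).

For the second, we have $\|q\cdot\nabla_hv\|_{H^1}\le C\|q\|_{H^2}\|v\|_{H^2}$. With $W=J\operatorname{div}_hq$,

$$
\begin{aligned}
\|W\partial_zv\|_{H^1}\le{}&\big(\|W\|_{L^4}+\|\partial_zW\|_{L^4}\big)\|\partial_zv\|_{L^4}+\|\nabla_hW\|_{L^\infty_zL^2_x}\|\partial_zv\|_{L^2_zL^\infty_x}\\
&+\|W\|_{L^\infty_zL^4_x}\|\nabla\partial_zv\|_{L^2_zL^4_x}.
\end{aligned}
$$

Each norm of $W$ here is at most $C\|q\|_{H^2}$, and each norm of $v$ is at most $C[v]$. ∎

The last integral in (9) vanishes if $u=v$ or if $u$ is constant. Therefore (6) implies

$$
(\rho u_t+B(\rho v,u),u)=\frac12\frac d{dt}\|\sigma u\|^2,\qquad \int\big(\rho v_t+F(r,v)\big)=\frac d{dt}\int\rho v. \tag{11}
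$$

**Lemma 2 (weights).** *Let $r\in H^2(\mathbb T^2)$ and $M=\int\rho>0$. For $u\in H^1$,*

$$
\|u\|_{H^1}\le C(1+M^{-1/2})\big(\|\sigma u\|+\|\nabla u\|\big),\qquad \|\rho u\|_{H^1}\le C\big(\|\sigma u\|+\|\nabla u\|\big). \tag{12}
$$

*Here $C$ depends only on a bound for $\|r\|_{H^2}$ and, in case (G), on $g$ and a lower bound for $\rho$.*

*Proof.* Let $c=\int u$. Then $\|u-c\|_{H^1}\le C\|\nabla u\|$, and so

$$
\sqrt M\,|c|=\|\sigma c\|\le\|\sigma u\|+C\|\nabla u\|.
$$

This gives the first inequality. The second follows from $\rho u=\rho(u-c)+\rho c$ once we know that $\|\rho\|_{H^1}\le C\sqrt M$. In case (G) this holds because $M$ is bounded below. In case (V), Agmon's inequality and interpolation give

$$
\|r^2\|_{H^1}\le2\|r\|_{L^\infty}\|r\|_{H^1}\le C\|r\|\,\|r\|_{H^2}\le C\sqrt M.\qquad∎
$$

**Lemma 3 (transport).** *(a) Let $r_0\in H^2(\mathbb T^2)$, and let $v$ and all its spatial derivatives be continuous on $\overline\Omega\times[0,\tau]$. Then (7) has a unique solution $r\in C_tH^2\cap C^1_tH^1$ with $r(0)=r_0$. In case (V) it is nonnegative if $r_0$ is. Moreover,*

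$$
\begin{gathered}
\|r(t)\|_{H^2}+|g|\le\big(\|r_0\|_{H^2}+|g|\big)\exp\Big(C\int_0^t\|v\|_{H^3}\Big),\\
\|r_t\|_{H^1}\le C\big(\|r\|_{H^2}+|g|\big)\|v\|_{H^2},\\
\|r(t)-r_0\|_{L^\infty}^2\le C\|r(t)-r_0\|_{H^2}\int_0^t\|r_t\|.
\end{gathered}\tag{13}
$$

*(b) Let $(r_i,v_i)$, $i=1,2$, be as in (a), or strong solutions. Then $s=r_1-r_2$ and $u=v_1-v_2$ satisfy*

$$
\frac d{dt}\|s\|^2\le C\|v_1\|_{H^3}\|s\|^2+C\big(\|r_2\|_{H^2}+|g|\big)\|u\|_{H^1}\|s\|. \tag{14}
$$

*Proof.* For (b), test the equation

$$
s_t+\bar v_1\cdot\nabla_hs+\kappa s\operatorname{div}_h\bar v_1=-\bar u\cdot\nabla_hr_2-\kappa r_2\operatorname{div}_h\bar u-\tfrac g2\operatorname{div}_h\overline{zu}
$$

with $s$. This also gives uniqueness in (a).

For smooth $r_0$, solve (7) along characteristics. This preserves nonnegativity when $g=0$. Apply $\partial^\alpha$ with $|\alpha|\le2$, test with $\partial^\alpha r$, and integrate the transport term by parts. The commutator $[\partial^\alpha,\bar v\cdot\nabla_h]r$ has $L^2$ norm at most $C(\|\nabla\bar v\|_{L^\infty}\|r\|_{H^2}+\|\nabla^2\bar v\|_{L^4}\|\nabla r\|_{L^4})$. Since $H^2$ is an algebra,

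$$
\frac d{dt}\|r\|_{H^2}^2\le C\|v\|_{H^3}\big(\|r\|_{H^2}+|g|\big)\|r\|_{H^2}.
$$

This gives the first bound in (13). The second is read off from (7), and the third is Agmon's inequality.

For general $r_0$, mollify. Differences of the resulting solutions solve (7) with $g=0$. By (13), these solutions form a Cauchy sequence in $C_tH^2\cap C^1_tH^1$. ∎

## 3. The Galerkin scheme

Let $V_N$ be the space of $\mathbb R^2$-valued combinations of the modes $e^{2\pi ik\cdot x}\cos\pi lz$ with $|k|\le N$ and $0\le l\le N$. Let $P_N$ be the $L^2$ projection onto $V_N$. The modes are Neumann eigenfunctions of $-\Delta$, with eigenvalues $\Lambda=4\pi^2|k|^2+\pi^2l^2$. On each mode, $A$ acts as a symmetric matrix bounded below by $\nu\Lambda$. Green's formula and Parseval's identity therefore give, for $f\in H^1$, admissible $v_0$, and $v\in V_N$,

$$
\begin{gathered}
\|P_Nf\|_{H^1}\le\|f\|_{H^1},\qquad AP_Nv_0=P_NAv_0,\qquad \|P_Nv_0\|_{H^2}\le C\|v_0\|_{H^2},\\
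\|v-{\textstyle\int} v\|_{H^2}\le C\|\Delta v\|,\qquad \|v\|_{H^3}\le C\big(\|v\|+\|Av\|_{H^1}\big).
\end{gathered}\tag{15}
$$

The approximate problem consists of the unchanged equation (7) and

$$
P_N\big(\rho v_t+F(r,v)\big)+Av=0,\qquad v(t)\in V_N,\qquad (r,v)(0)=(r_0,P_Nv_0). \tag{16}
$$

**Lemma 4.** *This problem has a local solution with $r\in C_tH^2\cap C^1_tH^1$ and $v\in C^2_tV_N$. The solution can be continued as long as $\|r\|_{H^2}+\|v\|$ stays bounded and, in case (G), $\rho$ stays bounded away from zero.*

*Proof.* Let $S$ be the set of $r\in H^2(\mathbb T^2)$ with $\|r\|_{H^2}\le\|r_0\|_{H^2}+1$ that correspond to a density $\rho\ge0$ of mass $M$. This set is compact in $C(\mathbb T^2)$.

For $r\in S$, the density is positive on a nonempty open set. A nonzero $e\in V_N$ is real analytic, so it cannot vanish on that set. Thus $(\rho e,e)>0$. By compactness there is $c>0$ with

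$$
(\rho e,e)\ge c\|e\|^2\qquad\text{for all } r\in S,\ e\in V_N .
$$

The operators $\mathcal M_re=P_N(\rho e)$ on $V_N$ therefore have uniformly bounded inverses, and (16) reads

$$
v_t=\Phi(r,v):=-\mathcal M_r^{-1}\big(Av+P_NF(r,v)\big).
$$

By (9) and an integration by parts in the pressure term, $(F(r,v),e)$ can be written without derivatives of $r$. Hence $\Phi$ is bounded and Lipschitz, for the $L^2$ norms, on the product of $S$ and any ball of $V_N$.

Consider the closed unit ball about the constant function $P_Nv_0$ in $C([0,\tau];V_N)$. For $v$ in this ball, let $r[v]$ solve (7). If $\tau$ is small, Lemma 3 and conservation of mass give

$$
r[v](t)\in S,\qquad \sup_t\|r[v_1]-r[v_2]\|\le\sup_t\|v_1-v_2\|.
$$

After decreasing $\tau$, the map $v\mapsto P_Nv_0+\int_0^t\Phi(r[v],v)$ is a contraction of the ball. Its fixed point is $C^1$ in time. It is then $C^2$, because $\rho,\rho^\gamma\in C^1_tL^2$.

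For fixed $N$ and $M$, the step $\tau$ depends only on bounds for the quantities named in the lemma. This gives the continuation statement. ∎

The constant $c$ depends on $N$ and $M$. It plays no further role.

## 4. Uniform estimates

Let $(r,v)$ be the solution from Lemma 4, and put $u=v_t$. We work on an initial time interval, of length at most $1$, on which

$$
\|r\|_{H^2}\le K+1,\qquad \|v\|_{H^2}^2+\|\sigma u\|^2\le R,\qquad \rho\ge\underline\rho/2\ \text{ in case (G)}. \tag{17}
$$

The number $R$ will be chosen in Step 4. Constants $C$ depend only on the quantities listed in the theorem, while $C_R$ may also depend on $R$. Neither depends on $N$ or $M$.

**Step 1: the initial acceleration.** We can write $F=\sigma f$. In case (G) take $f=F/\sigma$, and in case (V) take

$$
f(r,v)=rv\cdot\nabla_hv-\big(r\operatorname{div}_hJv+2\nabla_hr\cdot Jv\big)\partial_zv+2\gamma r^{2\gamma-2}\nabla_hr. \tag{18}
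$$

In both cases each term of $f$ is a bounded function times at most two factors in $H^1\subset L^4$. Hence $\|f(r_0,v_0)\|+\|f(r_0,P_Nv_0)\|\le C$.

Test (16) with $u$ at $t=0$. By (15) and (3),

$$
\begin{aligned}
\|\sigma_0u(0)\|^2&=-\big(Av_0+F(r_0,P_Nv_0),\,u(0)\big)\\
&=\big(h_0+f(r_0,v_0)-f(r_0,P_Nv_0),\,\sigma_0u(0)\big).
\end{aligned}
$$

Thus $\|\sigma_0u(0)\|+\|v(0)\|_{H^2}\le C$. This step does not use (17).

**Step 2: the elliptic estimate.** We have $\|\nabla_h\rho^\gamma\|_{H^1}\le C$; in case (V) this uses that $|r|^{2\gamma}$ is a $C^2$ function of $r$. By (15), (16), (12) and (10),

$$
\|v\|_{H^3}\le C\big(\|v\|+\|\rho u\|_{H^1}+\|F\|_{H^1}\big)\le C\|\nabla u\|+C_R\big(1+\|v\|_{H^3}^{1/2}\big).
$$

Young's inequality gives

$$
\|v\|_{H^3}\le C\|\nabla u\|+C_R. \tag{19}
$$

Note that the coefficient of $\|\nabla u\|$ is independent of $R$.

**Step 3: the energy estimate.** Differentiate (16) in time, test with $u$, and use (11). With $q=(\rho v)_t$, we obtain

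$$
\frac12\frac d{dt}\|\sigma u\|^2+(Au,u)=-(\rho_tu,u)-(B(q,v),u)+\big((\rho^\gamma)_t,\operatorname{div}_hu\big).
$$

By (13) and (17), $\|r_t\|_{H^1}\le C_R$. Consequently

$$
\|q\|+\|(\rho^\gamma)_t\|+\|\bar q/\sigma\|+\|\overline{\rho v}/\sigma\|_{L^\infty}\le C_R .
$$

Here $\sigma$ is bounded below in case (G). In case (V) the two quotients stand for $2r_t\bar v+\overline{ru}$ and $r\bar v$.

We use (6) for the first term and (10) for the second:

$$
\begin{aligned}
|(\rho_tu,u)|&=2\,|(\overline{\rho v}\cdot\nabla_hu,u)|\le C_R\|\nabla u\|\,\|\sigma u\|,\\
|(B(q,v),u)|&\le\|\bar q/\sigma\|\,\|\nabla v\|_{L^\infty}\|\sigma u\|+C\|q\|\,[v]\,\|\nabla u\|,\\
|((\rho^\gamma)_t,\operatorname{div}_hu)|&\le C_R\|\nabla u\|.
\end{aligned}
$$

By (17), (19) and $\|\nabla v\|_{L^\infty}\le C\|v\|_{H^3}$, the sum is at most $C_R(1+\|\nabla u\|)^{3/2}$. Young's inequality gives

$$
\frac d{dt}\|\sigma u\|^2+\nu\|\nabla u\|^2\le C_R. \tag{20}
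$$

**Step 4: closing the bounds.** By (19),

$$
\frac d{dt}\|\Delta v\|^2=-2(\nabla\Delta v,\nabla u)\le C\|\nabla u\|^2+C_R .
$$

It remains to control the mean $c=\int v$. Constant vectors belong to $V_N$, so (16) and (11) show that $\int\rho v$ is conserved. Since $Mc=\int\rho v-\int\rho(v-c)$, we get

$$
|c|\le\|v(0)\|_{L^\infty}+\|v-c\|_{L^\infty}.
$$

By (15), $\|v\|_{H^2}\le C+C\|\Delta v\|$. Combining these facts with Step 1, (19) and (20) yields

$$
\|v(t)\|_{H^2}^2+\|\sigma u(t)\|^2+\int_0^t\big(\|v\|_{H^3}^2+\|\nabla u\|^2\big)\le C_0+C_Rt. \tag{21}
$$

Here $C_0$ is independent of $R$, and by Step 1 we may assume that it bounds the left side at $t=0$. In particular $\int_0^t\|v\|_{H^3}\le C_R\sqrt t$, so (13) gives

$$
\|r(t)\|_{H^2}\le K+C_R\sqrt t,\qquad \|r(t)-r_0\|_{L^\infty}\le C_R\sqrt t. \tag{22}
$$

Set $R=C_0+1$. Choose $T\le1$ so small that (21) and (22) make every inequality in (17) strict for $t\le T$. These inequalities are strict at $t=0$, and the quantities in them are continuous in time. By Lemma 4, the solution therefore exists on $[0,T]$ and satisfies (17) and (21) there.

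Together with (13) and (12), this proves (4) for the approximations, uniformly in $N$.

## 5. Proof of the theorem

**Existence.** The approximations $(r^N,v^N)$ are bounded in $L^\infty_tH^2$, and their time derivatives are bounded in $L^2_tH^1$. By Arzelà–Ascoli and $H^2\Subset W^{1,4}$, a subsequence converges in $C([0,T];W^{1,4})$ to a pair $(r,v)$ with initial value $(r_0,v_0)$. We may also assume that $v^N\rightharpoonup v$ in $L^2_tH^3$ and that the time derivatives converge weakly in $L^2_tH^1$.

Then $\rho^N\to\rho$ and $\sigma^N\to\sigma$ uniformly. Hence $\rho^Nv^N_t\rightharpoonup\rho v_t$ and $\sigma^Nv^N_t\rightharpoonup\sigma v_t$ in $L^2_tL^2$. By (2), $F(r^N,v^N)\to F(r,v)$ in $C_tL^2$.

We pass to the limit in (7), and in (16) tested against any fixed mode. This gives (7) and (8). The boundary condition, the lower bound on $\rho$, the sign of $r$ in case (V), and the bounds (4) are preserved by these limits.

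**Stability and uniqueness.** Let $(r_i,v_i)$, $i=1,2$, be any two strong solutions of positive mass. Constants now depend on bounds for their norms and, in case (G), on lower bounds for their densities. Put

$$
s=r_1-r_2,\qquad u=v_1-v_2,\qquad y=\|s\|^2+\|\sigma_1u\|^2,
$$

and let $q=\rho_1v_1-\rho_2v_2=\rho_1u+(\rho_1-\rho_2)v_2$. The function $y$ is absolutely continuous, and

$$
\|\rho_1-\rho_2\|+\|\rho_1^\gamma-\rho_2^\gamma\|+\|q\|\le C\sqrt y .
$$

Subtract the two equations (8), test with $u$, and use (11):

$$
\frac12\frac d{dt}\|\sigma_1u\|^2+(Au,u)=-\big((\rho_1-\rho_2)\partial_tv_2,u\big)-(B(q,v_2),u)+\big(\rho_1^\gamma-\rho_2^\gamma,\operatorname{div}_hu\big).
$$

Let $b=1+\|v_1\|_{H^3}+\|v_2\|_{H^3}+\|\partial_tv_2\|_{H^1}$, which belongs to $L^2(0,T)$. Each term on the right is at most $Cb\sqrt y\,\|u\|_{H^1}$: use $H^1\subset L^4$ for the first, (10) for the second, and Cauchy–Schwarz for the third. Adding (14) and using (12), we get

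$$
y'+2\nu\|\nabla u\|^2\le C_Mb\sqrt y\,\big(\sqrt y+\|\nabla u\|\big),
$$

and hence

$$
y'+\nu\|\nabla u\|^2\le C_Mb^2y .
$$

Gronwall's inequality and (12) give $\sup y+\int_0^T\|u\|_{H^1}^2\le C_M\,y(0)$. Since $\|\sigma_2u\|\le\|\sigma_1u\|+C\|s\|\,\|u\|_{L^\infty}$, inequality (5) follows, and with it uniqueness. For the solutions constructed above, (4) shows that the constant has the stated dependence. ∎

In case (G), uniqueness also holds among solutions whose density is not assumed positive. Such a density is continuous, so the solution agrees with ours as long as its density stays positive, and hence up to time $T$.

## Appendix. The dependence of $C_M$ on the mass is necessary

**Proposition.** *In case (V) with $K=2$, neither the last bound in (4) nor inequality (5) holds with a constant independent of $M$.*

*Proof.* Let $n$ be large and $\ell=\log n$. Let $\theta(x)$ be the average of $1$ and the Fejér kernel of order $n$ on $\mathbb T^2$. Thus $\theta\ge\frac12$, $\int\theta=1$, and $\hat\theta(k)=\frac12\prod_i(1-|k_i|/n)_+$ for $k\ne0$.

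Let $\phi(x)$ be the mean-zero solution of $A\phi=(\theta-1)e_1$, where $e_1=(1,0)$, and put $p=\int\theta\phi$. The sums $\sum_{k\ne0}\hat\theta(k)^j|k|^{-2}$, $j=1,2$, are comparable to $\ell$. So, with $C$ independent of $n$,

$$
\|\phi\|\le C,\qquad \|\phi\|_{L^\infty}\le C\ell,\qquad |p|\ge(A\phi,\phi)\ge\ell/C,
$$

and $|\int(\theta-1)u|\le C\sqrt\ell\,\|\nabla u\|$ for all $u\in H^1$.

We also have $\|A\phi/\sqrt\theta\|^2=\int(\theta-2+1/\theta)\le1$. By (18), the data $(\rho_0,v_0)=(\varepsilon^2\theta,\varepsilon\phi)$ and $(\varepsilon^2\theta,0)$ are therefore admissible with $K=2$ for small $\varepsilon$. Below, $\varepsilon\to0$ with $n$ fixed, and the constants in $O(\cdot)$ may depend on $n$.

Consider the first solution. The bounds (13) for its approximations give $\|r\|_{H^2}+\|r_t\|_{H^1}=O(\varepsilon)$. Thus $\|\rho^\gamma\|=O(\varepsilon^{2\gamma})$ and $\|\varepsilon^{-2}\rho(t)-\theta\|=O(t)$. Testing (8) with $v$ gives, for small $\varepsilon$,

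$$
\int_0^T\|\nabla v\|^2\le C\|\sigma_0v_0\|^2+O(\varepsilon^{4\gamma})\le C\varepsilon^4\ell^2 .
$$

Conservation of mass and momentum gives

$$
\Big|\varepsilon p-\int v\Big|=\Big|\int(\varepsilon^{-2}\rho-1)v\Big|\le\big(C\sqrt\ell+O(t)\big)\|\nabla v\|. \tag{23}
$$

Hence $v/\varepsilon\to p$ in $L^2_tL^2$. For the second solution, the same argument gives $v/\varepsilon\to0$. A mass-independent constant in (5) would then imply $T|p|^2\le C\|\phi\|^2$, which is false for large $n$.

Finally, suppose that $\int_0^T\|v_t\|^2$ had a mass-independent bound. Since $\int v_0=0$, the first solution would satisfy $|\int v(t)|\le C\sqrt t$. Averaging (23) over $0<t<\varepsilon^2\ell^{3/2}$ and using Cauchy–Schwarz would give $|p|\le C\ell^{3/4}$. This too is false for large $n$. ∎

## References

1. S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov, *Boundary Value Problems in Mechanics of Nonhomogeneous Fluids*, North-Holland, 1990.
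2. C. Cao, E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, *Ann. of Math.* 166 (2007), 245–267.
3. H. J. Choe, H. Kim, Strong solutions of the Navier–Stokes equations for isentropic compressible fluids, *J. Differential Equations* 190 (2003), 504–523.
4. M. Hieber, Y. Iida, A. Roy, T. Zöchling, The Lagrangian approach to the compressible primitive equations, arXiv:2502.03630.
5. M. Hieber, P. B. Mucha, Existence of weak solutions to the three dimensional compressible primitive equations, arXiv:2612.10598.
6. R. Klein, J. Li, X. Liu, E. S. Titi, Local well-posedness of strong solutions to the non-isentropic compressible primitive equations with vertical diffusion, arXiv:2602.19801.
7. X. Liu, E. S. Titi, Local well-posedness of strong solutions to the three-dimensional compressible primitive equations, *Arch. Ration. Mech. Anal.* 241 (2021), 729–764. Numbering and comparisons refer to the June 2018 version, arXiv:1806.09868.
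8. R. Salvi, I. Straškraba, Global existence for viscous compressible fluids and their behavior as $t\to\infty$, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 40 (1993), 17–51.
9. T. Zöchling, Local smooth solutions of the free-boundary compressible primitive equations with physical vacuum, arXiv:2609.18387.
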